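\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\qd}{\operatorname{qd}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\one}{\mathbf 1}

\title{The exact maximum quartet distance from a complete binary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest quartet distance between two binary phylogenetic trees is known
asymptotically but not exactly. We determine it exactly when one tree is the
complete binary tree on $n=2^m$ leaves and the other is arbitrary. The maximum is
\[
 \frac{n^4}{36}-\frac56mn^2+\frac{20}9n^2-\frac34mn-\frac94n,
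\]
and it is attained precisely when the two trees form a binary net in the sense
of discrepancy theory. In particular, the construction of Chor, Erd\H{o}s, and
Komornik cannot be improved by replacing either of its trees. The proof splits
the quartet score into two parts, one bounded by parity and the other by dyadic
discrepancy.
\end{abstract}

\section{Introduction}

The quartet distance of Estabrook, McMorris, and Meacham \cite{EMM} compares two
phylogenetic trees through the topologies they induce on sets of four leaves.
Bandelt and Dress \cite{BD} conjectured that its largest value on $n$ leaves is
$(\frac23+o(1))\binom n4$. Alon, Snir, and Yuster \cite{ASY} obtained the upper
bound with $9/10$ in place of $2/3$, and Alon, Naves, and Sudakov \cite{ANS}
obtained it with $0.69$. Pachter \cite{Pachter} proved the conjecture with an
error term $O(n^3)$. Random relabelling already attains the leading term, so the
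conjecture does not identify the pairs of trees that are farthest apart.

There is a natural candidate. Chor, Erd\H{o}s, and Komornik \cite{CEK} arranged
the binary words of length $m$ in two complete binary trees, once by prefixes and
once by suffixes. With $n=2^m$, they found the distance between these trees to be
\begin{equation}\label{eq:D}
 D_m=\frac{n^4}{36}-\frac56mn^2+\frac{20}9n^2-\frac34mn-\frac94n .
\end{equation}
Gr\"unewald and Huang \cite{GH} recently gave a sum-of-squares formula for a
quartet covariance of two trees, and deduced a general upper bound that exceeds
$D_m$ by $O(n^2\log n)$. These results leave open whether the prefix--suffix
pair is optimal, even among relabellings of the same two trees.

We prove that it is optimal among all pairs that contain a complete tree, and we
find every such pair that does equally well.

\begin{definition}[trees and quartet distance]
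A \emph{binary phylogenetic tree} on $X$ is a tree with leaf set $X$ in which
every other vertex has degree three. Any four leaves split in exactly one way
into two pairs joined by disjoint paths. The \emph{quartet distance}
$\qd(T_1,T_2)$ is the number of four-element subsets of $X$ that $T_1$ and $T_2$
split differently. Its maximum for $|X|=n$ is denoted $M_n$.
\end{definition}

\begin{definition}[complete trees and cells]
Let $|X|=2^m$ with $m\geq2$. A tree on $X$ is \emph{complete} if it is obtained
by suppressing the root of a rooted binary tree whose leaves all have depth $m$.
The root can be recovered, since it subdivides the only edge that bisects $X$.
A \emph{cell} is the set of leaves below a vertex of the rooted tree. A cell with
at least two leaves is the union of two cells, its \emph{halves}.
\end{definition}

\begin{definition}[net pairs]
Two trees on $X$ form a \emph{net pair} if both are complete and, for
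$0\leq i\leq m$, every cell of size $2^i$ in the first meets every cell of size
$2^{m-i}$ in the second in exactly one leaf.
\end{definition}

If the cells of each tree are drawn as dyadic intervals on one axis of the unit
square, this says that $X$ is a $(0,m,2)$-net in base two \cite{Niederreiter}.
The prefix--suffix pair is an example.

\begin{theorem}\label{thm:main}
Let $m\geq2$, and let $B$ be a complete tree on a set $X$ of size $n=2^m$. Every
binary phylogenetic tree $T$ on $X$ satisfies
\[
 \qd(B,T)\leq D_m,
\]
with equality if and only if $B$ and $T$ form a net pair. The number of trees $T$
attaining equality is $2^{(m-2)2^{m-1}+1}$.
\end{theorem}

No assumption is made on the shape of $T$. The theorem does fall short of
determining $M_n$, because it does not exclude a better pair in which neither
tree is complete.

The proof has three steps. We first expand the quartet score over the cells of
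$B$ and separate it, by an exact identity, into a term for each cell of $B$ and
a term for each vertex of $T$. We then bound the cell terms by parity and the
vertex terms by counting the cells that miss a branch of $T$. Finally, an entropy
argument optimizes over the shape of $T$.

We use the score of \cite{Pachter}. Allowing repeated leaves and expressing the
result through squares follows \cite{GH}, and the use of empty cells at every
scale goes back to Roth \cite{Roth}. The proof itself is self-contained.

\section{Quartet score and the quartet form}

Fix $B$ and $T$ as in Theorem~\ref{thm:main}. Deleting an internal vertex $w$ of
$T$ partitions $X$ into three \emph{branches} $Y_1,Y_2,Y_3$, of sizes
$y_1,y_2,y_3$. We write $\sum_\cyc$ for a sum over the three cyclic shifts of
these indices. The path between leaves $z$ and $z'$ is $[z,z']$. A branch at $w$
\emph{hangs off} this path if $w$ lies on the path and the branch contains
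neither $z$ nor $z'$.

We identify sets with their indicator functions. For $\alpha\colon X\to\mathbb R$
we write $\alpha(Y)=\sum_{x\in Y}\alpha(x)$, and we call $\alpha$ \emph{balanced}
if $\alpha(X)=0$.

\begin{definition}[quartet form]
For leaves $x,x',z,z'$, not necessarily distinct, let
\[
 \kappa(x,x';z,z')=
 \begin{cases}
 0,&\text{some leaf occurs at least three times},\\
 2,&[x,x']\text{ and }[z,z']\text{ are disjoint in }T,\\
 -1,&\text{otherwise}.
 \end{cases}
\]
Extend $\kappa$ multilinearly to functions on $X$, and put
$K(\alpha,\mu)=\kappa(\alpha,\alpha;\mu,\mu)$.
\end{definition}

The form is symmetric within each pair and under exchange of the pairs. Unless a
leaf occurs three times, exactly one of the three pairings of the arguments has
disjoint paths. The values of $\kappa$ on the three pairings therefore always
sum to zero. In particular,
\begin{equation}\label{eq:cyclic}
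 \kappa(\alpha,\alpha;\beta,\mu)=-2\kappa(\alpha,\beta;\alpha,\mu),
 \qquad \kappa(\alpha,\alpha;\alpha,\mu)=0 .
\end{equation}

\begin{definition}[extended score]
Let $S$ be the sum of $\kappa(x,x';z,z')$ over all $(x,x',z,z')\in X^4$ for which
$[x,x']$ and $[z,z']$ are disjoint in $B$.
\end{definition}

\begin{lemma}[score and distance]\label{lem:score}
We have $\qd(B,T)=\frac1{36}n^4-\frac19n^2+\frac1{12}n-\frac1{24}S$.
\end{lemma}

\begin{proof}
Each four-element set accounts for eight tuples. Each of these contributes $2$
if the trees agree on the set and $-1$ if they do not. The remaining tuples have
$x=x'$ or $z=z'$. There are $2n(n-1)(n-2)+n(n-1)$ of them, and each contributes
$2$. Hence
\[
 S=16\binom n4-24\qd(B,T)+4n(n-1)(n-2)+2n(n-1),
\]
which rearranges to the assertion.
\end{proof}

Comparing with \eqref{eq:D}, the inequality in Theorem~\ref{thm:main} is
equivalent to
\begin{equation}\label{eq:target}
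 S\geq(20n^2+18n)m-56n(n-1).
\end{equation}

\begin{lemma}[square formula]\label{lem:square}
Let $\alpha$ be balanced. For all leaves $z,z'$,
\begin{equation}\label{eq:path}
 \kappa(\alpha,\alpha;z,z')=\alpha(z)^2+\alpha(z')^2
 +3\sum_{Y\text{ hanging off }[z,z']}\alpha(Y)^2 .
\end{equation}
Consequently, for every function $\mu$,
\begin{equation}\label{eq:K}
 K(\alpha,\mu)=2\mu(X)\sum_{x}\mu(x)\alpha(x)^2
 +6\sum_w\sum_\cyc\alpha(Y_1)^2\mu(Y_2)\mu(Y_3),
\end{equation}
where $w$ runs over the internal vertices of $T$. If $\mu$ is also balanced, then
\begin{equation}\label{eq:negative}
 K(\alpha,\mu)=-6\sum_w\bigl(\alpha(Y_1)\mu(Y_2)-\alpha(Y_2)\mu(Y_1)\bigr)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $z\neq z'$. Then $\kappa(x,x';z,z')+1$ equals $3$ if $x$ and $x'$ lie in
the same hanging branch, $1$ if $x=x'\in\{z,z'\}$, and $0$ otherwise. Multiply by
$\alpha(x)\alpha(x')$ and sum. The added constant contributes $\alpha(X)^2=0$,
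so \eqref{eq:path} follows. If $z=z'$, then $\kappa(x,x';z,z)$ is $2$ when
$x,x'\neq z$ and $0$ otherwise. The left side of \eqref{eq:path} is then
$2\alpha(z)^2$, and there are no hanging branches.

The branch $Y_1$ hangs off $[z,z']$ exactly when one endpoint is in $Y_2$ and the
other is in $Y_3$. This gives \eqref{eq:K}. For \eqref{eq:negative}, substitute
$\alpha(Y_3)=-\alpha(Y_1)-\alpha(Y_2)$ and $\mu(Y_3)=-\mu(Y_1)-\mu(Y_2)$.
\end{proof}

\section{The cell decomposition}

From now on, $P$ denotes a cell of $B$ of size $p\geq2$, and $\sum_P$ runs over
all such cells. If $A$ and $A'$ are the halves of $P$, in either order, set
\[
 \delta_P=A-A',\qquad \pi_P=P-\frac pnX,\qquad
 p^*=\begin{cases}p,&P\neq X,\\ n/2,&P=X.\end{cases}
\]
Both $\delta_P$ and $\pi_P$ are balanced.

\begin{lemma}[cell expansion]\label{lem:cells}
We have
\[
 S=\sum_P\Bigl(2\kappa(\delta_P,\delta_P;P,X)-\frac32K(\delta_P,P)\Bigr).
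\]
\end{lemma}

\begin{proof}
Regard $B$ as rooted. Count the edges that separate $\{x,x'\}$ from $\{z,z'\}$,
and subtract the number of internal vertices at which $\{x,x'\}$ lies in one
branch and $\{z,z'\}$ lies in another. If $[x,x']$ and $[z,z']$ meet, both counts
are zero. If they are disjoint, we are counting the edges and the interior
vertices of the path that connects them, so the difference is one.

Group each internal vertex with the two edges below it. Let its cell be
$P=A\cup A'$, and put $R=X\setminus P$. This group contributes to $S$ twice the
quantity
\[
 K(A,A'+R)+K(A',A+R)-K(A,A')-K(A,R)-K(A',R)=K(A,A')+2\Gamma(R),
\]
where $\Gamma(\mu)=\kappa(A,A;A',\mu)+\kappa(A',A';A,\mu)$. By
\eqref{eq:cyclic},
\[
 \Gamma(P)=2K(A,A'),\qquad \kappa(\delta_P,\delta_P;P,\mu)=2\Gamma(\mu).
\]
Since $R=X-P$, the contribution is $4\Gamma(X)-3\Gamma(P)$, as claimed.
\end{proof}

\begin{definition}[discrepancy and vertex cost]
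For $Y\subseteq X$, let
\[
 V(Y)=\sum_Pp^*\,\delta_P(Y)^2 .
\]
For an internal vertex $w$ of $T$, let
$\omega_P(w)=\delta_P(Y_1)\pi_P(Y_2)-\delta_P(Y_2)\pi_P(Y_1)$, and define
\begin{equation}\label{eq:cost}
 C(w)=\frac1{2n}\Bigl(\sum_\cyc y_2y_3V(Y_1)+\sum_P\frac{n^2}p\,\omega_P(w)^2\Bigr).
\end{equation}
\end{definition}

Because $\delta_P$ and $\pi_P$ are balanced, $V(Y)=V(X\setminus Y)$, and
$\omega_P(w)^2$ does not depend on how the branches are numbered.

\begin{proposition}[separation identity]\label{prop:separation}
We have
\[
 S=3n^2-4n+\sum_{P\neq X}\Bigl(\frac np-\frac32\Bigr)K(\delta_P,P)+12\sum_wC(w).
\]
\end{proposition}

\begin{proof}
Expanding $K(\delta_P,\pi_P)$ gives
\[
 2\kappa(\delta_P,\delta_P;P,X)
 =\frac npK(\delta_P,P)+\frac pnK(\delta_P,X)-\frac npK(\delta_P,\pi_P).
\]
Substitute this into Lemma~\ref{lem:cells} for $P\neq X$. The term for $P=X$ is
$\frac12K(\delta_X,X)$, and $\pi_X=0$. Thus
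\[
 S=\sum_{P\neq X}\Bigl(\frac np-\frac32\Bigr)K(\delta_P,P)
 +\sum_P\Bigl(\frac{p^*}nK(\delta_P,X)-\frac npK(\delta_P,\pi_P)\Bigr).
\]
By \eqref{eq:K} and \eqref{eq:negative}, the last sum is
$\sum_P2pp^*+12\sum_wC(w)$. Finally, $\sum_P2pp^*=2n(n-2)+n^2$.
\end{proof}

\begin{lemma}[parity bound]\label{lem:parity}
Every cell $P$ satisfies $K(\delta_P,P)\geq8p^2-12p$. Equality holds if $B$ and
$T$ form a net pair.
\end{lemma}

\begin{proof}
For distinct $z,z'\in P$, let $U(z,z')$ be the sum of $\delta_P(Y)^2$ over the
branches hanging off $[z,z']$. By \eqref{eq:path},
\[
 K(\delta_P,P)=2p^2+3\sum_{z\neq z'}U(z,z').
\]
Call a branch \emph{odd} if it contains an odd number of leaves of $P$. An odd
branch has $\delta_P(Y)^2\geq1$. The hanging branches together contain $p-2$
leaves of $P$, so an even number of them are odd. Hence $U(z,z')\geq2$ unless
none is odd.

Fix $z$, and consider a path from $z$ with no odd hanging branch. At each of its
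internal vertices, the two branches ahead together contain an odd number of
leaves of $P$. Exactly one of them is odd, and the path must enter it. There is
therefore at most one such path. It follows that
$\sum_{z\neq z'}U(z,z')\geq2p(p-2)$, which proves the bound.

In a net pair, $\delta_P$ sums to zero on every cell of $T$ of size at least
$2n/p$, and on its complement. Each cell of $T$ of size $n/p$ contains one leaf
of $P$, so smaller hanging branches miss $P$. Only hanging cells of size $n/p$
contribute to $U(z,z')$, and each contributes one. There are two of them, except
for the unique $z'$ that lies with $z$ in a cell of size $2n/p$, in which case
there are none.
\end{proof}

\section{The dyadic discrepancy bound}

\begin{definition}[excess]
Let $Y\subseteq X$ be nonempty. Put $\chi_P(Y)=1$ if $Y$ meets exactly one half
of $P$, and $\chi_P(Y)=0$ otherwise. Define
\[
 e_P(Y)=p^*\delta_P(Y)^2-p\,\chi_P(Y),\qquad E(Y)=\sum_Pe_P(Y).
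\]
For a positive integer $y$, let
\[
 \rho(y)=
 \begin{cases}
 -\frac12,&y=1,\\
 0,&y=2,4,8,\ldots,\\
 \frac12,&y=3,\\
 1,&\text{otherwise}.
 \end{cases}
\]
\end{definition}

The halves missed by $Y$ in the cells with $\chi_P(Y)=1$ are exactly the maximal
cells disjoint from $Y$. They partition $X\setminus Y$. With $y=|Y|$, this gives
\begin{equation}\label{eq:empty}
 \sum_Pp\,\chi_P(Y)=2(n-y),\qquad V(Y)=2(n-y)+E(Y).
\end{equation}

\begin{lemma}[excess bound]\label{lem:excess}
Let $|Y|=y$. If $y=1$, then $E(Y)=-n/2$. If $y\geq2$, then every $e_P(Y)$ is
nonnegative and $E(Y)\geq n\rho(y)$. If $y\geq2$ is a power of two, then $E(Y)=0$
if and only if $Y$ meets every cell of $B$ of size $n/y$ in exactly one leaf.
\end{lemma}

\begin{proof}
If $|Y\cap P|\leq1$, then $\delta_P(Y)^2=\chi_P(Y)$. In this case $e_P(Y)=0$ for
$P\neq X$, while $e_X(Y)=-n/2$. If $|Y\cap P|\geq2$ and $\chi_P(Y)=1$, then
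\begin{equation}\label{eq:clump}
 e_P(Y)\geq4p^*-p\geq p .
\end{equation}
If $\chi_P(Y)=0$, then $e_P(Y)=p^*\delta_P(Y)^2$. This proves the assertion for
$y=1$ and the nonnegativity.

For $y\geq2$, it also shows that $E(Y)=0$ precisely when every cell containing at
least two leaves of $Y$ has equally many in each half. This is the last assertion
of the lemma.

Call a cell \emph{irregular} if the number of leaves of $Y$ in it is at least
three and is not a power of two. We claim that the excesses of the cells contained
in an irregular cell $P\neq X$ sum to at least $p$. If $\delta_P(Y)\neq0$, then
$e_P(Y)\geq p$. Otherwise both halves are irregular, and the claim follows by
induction.

Now let $X$ be irregular. If $\delta_X(Y)=0$, both halves are irregular, so
$E(Y)\geq n$. If $|\delta_X(Y)|\geq2$, then $e_X(Y)\geq n$. If $|\delta_X(Y)|=1$,
then $e_X(Y)=n/2$ and the halves contain consecutive positive numbers of leaves
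of $Y$. Unless $y=3$, one half is irregular and supplies a further $n/2$.
\end{proof}

\begin{lemma}[vertex bound]\label{lem:vertex}
Let $w$ have branches $Y_1,Y_2,Y_3$ with $y_1\leq y_2$. Put $Y=Y_1\cup Y_2$,
$y=y_1+y_2$, and $d=y_2-y_1$. Then
\begin{equation}\label{eq:vertex}
 C(w)\geq yy_3+y_3\Bigl(\frac{\rho(y_1)y_2+\rho(y_2)y_1}2-\frac{y_1d}n\Bigr)
 +\frac{\rho(y)y_1d}2 .
\end{equation}
If $y_1=y_2\geq2$ and equality holds, then $E(Y)=0$ and
$E(Y_1)=E(Y_2)=n\rho(y_1)$. Equality holds whenever $B$ and $T$ form a net pair
and $Y_1,Y_2$ are the halves of a cell of $T$.
\end{lemma}

\begin{proof}
We first show that every cell $P$ satisfies
\begin{equation}\label{eq:local}
 \frac{n^2}p\,\omega_P(w)^2+y_1^2e_P(Y)\geq y_1^2p\,\chi_P(Y).
\end{equation}
Both terms on the left are nonnegative, so assume $\chi_P(Y)=1$. If $P$ meets
both $Y_1$ and $Y_2$, apply \eqref{eq:clump}. If $P$ misses $Y_j$ for some
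$j\in\{1,2\}$, then
\[
 |\omega_P(w)|=|\delta_P(Y)|\,\frac{py_j}n\geq\frac{py_1}n .
\]
This proves \eqref{eq:local}. Summing and using \eqref{eq:empty}, we obtain
\[
 \sum_P\frac{n^2}p\,\omega_P(w)^2\geq2y_1^2y_3-y_1^2E(Y).
\]
Insert this into \eqref{eq:cost}, and apply \eqref{eq:empty} to $V(Y_1)$,
$V(Y_2)$, and $V(Y_3)=V(Y)$. The result is
\[
 2nC(w)\geq2nyy_3-2y_1dy_3+y_2y_3E(Y_1)+y_1y_3E(Y_2)+y_1d\,E(Y).
\]
Lemma~\ref{lem:excess} now gives \eqref{eq:vertex}.

Suppose that $y_1=y_2\geq2$ and that equality holds. Then
$E(Y_1)=E(Y_2)=n\rho(y_1)$, and \eqref{eq:local} is an equality for every $P$.
A cell with $\chi_P(Y)=1$ that meets both $Y_1$ and $Y_2$ would have $e_P(Y)>p$.
Indeed, $e_P(Y)\geq3p$ if $P\neq X$, and $e_X(Y)\geq7n$ because $y\geq4$. So there
is no such cell. For every other cell, equality in \eqref{eq:local} forces
$e_P(Y)=0$. Thus $E(Y)=0$.

Finally, consider a net pair. Lemma~\ref{lem:excess} gives $E(Y)=0$ and
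$E(Y_1)=E(Y_2)=n\rho(y_1)$. If $py_1\geq n$, then $\pi_P(Y_1)=\pi_P(Y_2)=0$ and
$\chi_P(Y)=0$, so both sides of \eqref{eq:local} vanish. If $py_1\leq n/2$, then
$P$ contains at most one leaf of $Y$, and \eqref{eq:local} is again an equality.
\end{proof}

\section{Proof of the main theorem}

Throughout this section $n\geq8$. A \emph{side} of $T$ is the leaf set $Y$ of a
component obtained by deleting an edge. Let $C[Y]$ be the sum of $C(w)$ over the
internal vertices of $T$ in that component. We compare $C[Y]$ with the function
\[
 g(1)=0,\qquad g(y)=ny\log_2y-2y(y-1)-\frac{(n-2)y}4\quad(y\geq2).
\]

Let $h$ be the binary entropy function. Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
 1-h(t)\geq\frac{(1-2t)^2}{2\ln2}\geq0.72\,(1-2t)^2 .
\end{equation}
For $y_1\leq y_2$ with $y_2\geq2$, write $y=y_1+y_2$, $d=y_2-y_1$, and $y_3=n-y$.
Direct calculation shows that
\begin{equation}\label{eq:difference}
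 g(y)-g(y_1)-g(y_2)=yy_3-F-\frac{n-2}4\,\one[y_1=1],
\end{equation}
where
\begin{equation}\label{eq:F}
 F=ny\bigl(1-h(y_1/y)\bigr)-d^2\geq(0.72\,n-y)\frac{d^2}y .
\end{equation}

\begin{proposition}[cost of a side]\label{prop:side}
Let $Y$ be a side of size $y\leq n/2$. If $y=3$, then
\begin{equation}\label{eq:three}
 C[Y]\geq4n-\frac{45}4+\frac3n\geq g(3)-\frac n{16}.
\end{equation}
Otherwise $C[Y]\geq g(y)$. If equality holds in this last bound, then at every
internal vertex of the component the two branches contained in $Y$ have the same
size, and \eqref{eq:vertex} is an equality.
\end{proposition}

\begin{proof}
We use induction on $y$, the case $y=1$ being trivial. Let $w$ be the vertex whose
branches $Y_1,Y_2$ partition $Y$, with $y_1\leq y_2$. Then
$C[Y]=C(w)+C[Y_1]+C[Y_2]$ and $y_3\geq n/2$.

We begin with three small cases, in each of which we apply
Lemma~\ref{lem:vertex}.
\begin{itemize}
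\item If $(y_1,y_2)=(1,1)$, then $C(w)\geq\frac32(n-2)=g(2)$.
\item If $(y_1,y_2)=(1,2)$, then $C(w)\geq\frac52n-\frac{33}4+\frac3n$. Adding
$g(2)$ gives the first inequality in \eqref{eq:three}. The second holds because
$g(3)<4.005\,n-\frac{21}2$ and $0.0575\,n+3/n>\frac34$.
\item If $(y_1,y_2)=(1,3)$, then $C(w)\geq\frac72n-16+\frac8n$. By
\eqref{eq:three} and $g(4)=7n-22$,
\[
 C[Y]-g(4)\geq\frac n2-\frac{21}4+\frac{11}n>0 .
\]
\end{itemize}

In the remaining cases, put $\Delta=C(w)-g(y)+g(y_1)+g(y_2)$. From
\eqref{eq:vertex} and \eqref{eq:difference},
\[
 \Delta\geq F+\frac{n-2}4\,\one[y_1=1]
 +y_3\Bigl(\frac{\rho(y_1)y_2+\rho(y_2)y_1}2-\frac{y_1d}n\Bigr),
\]
and $F\geq0$. By induction, it suffices to show that $\Delta$ is at least $n/16$
times the number of indices $j\in\{1,2\}$ with $y_j=3$. For the statement about
equality, we show that this inequality is strict unless $y_1=y_2$ is a power of
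two.

If $d=0$, then $\Delta\geq\rho(y_1)y_1y_3$. This is zero when $y_1$ is a power of
two, positive otherwise, and at least $3n/4$ when $y_1=3$. Now let $d>0$. Then
$y\geq5$, so $n\geq16$. There are four cases.

\smallskip
\emph{Case 1: $y_1\geq3$ is not a power of two.} We have
$y_1d\leq y_2^2/4<ny_2/8$, and therefore $\Delta>y_2y_3/8\geq n/4$.

\smallskip
\emph{Case 2: $y_1\geq2$ is a power of two and $y_2$ is not.} If $y_2=3$, then
$\Delta\geq y_3(\frac12-\frac2n)>n/16$. Otherwise
$\Delta\geq y_1y_3(\frac12-\frac dn)>0$.

\smallskip
\emph{Case 3: $y_1\geq2$ and $y_2$ are both powers of two.} Then $d\geq y_1$ and
$t=y/n\leq3/8$. By \eqref{eq:F},
\[
 \Delta\geq y_1d\Bigl(\frac{0.72}t+t-2\Bigr)>0 .
\]

\emph{Case 4: $y_1=1$ and $y_2\geq4$.} Here $y=d+2$. Since $n-2\geq y_3$,
\[
 \Delta\geq F+y_3\Bigl(\frac{\rho(y_2)}2-\frac d4-\frac dn\Bigr).
\]
Suppose $y_2$ is not a power of two. Then $d\geq4$ and $\rho(y_2)/2>d/n$. Also
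$0.72\,n-y\geq0.44\,y_3$, because $y\leq n/2$. Hence
$F\geq0.44\cdot\frac23\,dy_3>\frac14dy_3$, and $\Delta>0$.

Suppose instead that $y_2$ is a power of two. Then $y\leq\frac n4+1\leq\frac5{16}n$,
so $0.72\,n-y\geq0.59\,y_3$. Since $d\geq3$, we have
$F\geq0.59\cdot\frac35\,dy_3>(\frac14+\frac1{16})dy_3$, and again $\Delta>0$.
\end{proof}

\begin{proposition}[total cost]\label{prop:total}
We have
\[
 \sum_wC(w)\geq2g(n/2)=n^2(m-1)-\frac54n(n-2),
\]
with equality if and only if $B$ and $T$ form a net pair.
\end{proposition}

\begin{proof}
Suppose first that an edge of $T$ bisects $X$. Applying
Proposition~\ref{prop:side} to its two sides gives the inequality. If equality
holds, then $T$ is complete and \eqref{eq:vertex} is an equality at every vertex.
By Lemma~\ref{lem:vertex}, $E$ vanishes on every cell of $T$ of size between $4$
and $n/2$, and on the halves of every such cell. Lemma~\ref{lem:excess} then shows
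that $B$ and $T$ form a net pair. Conversely, in a net pair Lemma~\ref{lem:vertex}
gives $C(w)=g(2y_1)-2g(y_1)$ at every vertex, and these values sum to $2g(n/2)$.

Suppose now that no edge bisects $X$. We show that the inequality is strict.
A centroid $w$ of $T$ has branch sizes $y_1\leq y_2\leq y_3<n/2$. Then $y_1\geq2$
and $n/4<y_2\leq y_3<n/2$. Discarding the terms $\omega_P(w)^2$ in
\eqref{eq:cost} and using \eqref{eq:empty} and Lemma~\ref{lem:excess}, we get
\begin{equation}\label{eq:centroid}
 C(w)\geq\frac1n\sum_\cyc y_2y_3(n-y_1)+\frac12\sum_\cyc\rho(y_1)y_2y_3 .
\end{equation}

If $n=8$, the sizes are $2,3,3$. By \eqref{eq:centroid} and
Proposition~\ref{prop:side}, the total cost is at least
\[
 \frac{69}4+9+2\cdot\frac{169}8=\frac{137}2>68=2g(4).
\]

If $n\geq16$, then $\rho(y_2)=\rho(y_3)=1$. Put $y=y_1+y_2$. The first term on the
right of \eqref{eq:centroid} equals $yy_3+y_1y_2-3y_1y_2y_3/n$, which is at least
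$yy_3-\frac12y_1y_2$. Therefore
\[
 C(w)\geq yy_3+\frac12y_1y_3+\frac12\rho(y_1)y_2y_3 .
\]
Since $y\leq2n/3$, equations \eqref{eq:difference} and \eqref{eq:F} give
$yy_3+g(y_1)+g(y_2)\geq g(y)$. Since $0<y-y_3\leq y_1$, inequality
\eqref{eq:pinsker} gives
\[
 g(y)+g(y_3)-2g(n/2)=n^2\bigl(1-h(y_3/n)\bigr)-(y-y_3)^2\geq-0.28\,y_1^2 .
\]
Applying Proposition~\ref{prop:side} to the three branches, we find that the total
cost exceeds $2g(n/2)$ by at least
\[
 \Bigl(\frac12y_1y_3-0.28\,y_1^2\Bigr)
 +\Bigl(\frac12\rho(y_1)y_2y_3-\frac n{16}\,\one[y_1=3]\Bigr).
\]
The first bracket is positive. The second is nonnegative, since $y_2y_3>n^2/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=2$ there are three trees on $X$. The two that differ from $B$ form net
pairs with it and lie at distance $1=D_2$. Assume $m\geq3$.

There are $n/p$ cells of each size $p$. By Lemma~\ref{lem:parity},
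\begin{align*}
 \sum_{P\neq X}\Bigl(\frac np-\frac32\Bigr)K(\delta_P,P)
 &\geq\sum_{p=2,4,\ldots,n/2}n\Bigl(8n+18-12p-\frac{12n}p\Bigr)\\
 &=(8n^2+18n)(m-1)-24n(n-2),
\end{align*}
with equality for a net pair. Propositions~\ref{prop:separation}
and~\ref{prop:total} now give
\[
 S\geq3n^2-4n+(20n^2+18n)(m-1)-39n(n-2)=(20n^2+18n)m-56n(n-1),
\]
with equality exactly for net pairs. This is \eqref{eq:target}.

It remains to count the trees $T$ that form a net pair with $B$. The count is
equivalent to the known enumeration of binary nets (see \cite{BF}), and we include
the argument. Construct $T$ from the root downward. For $1\leq k\leq m$, a cell of
$T$ of size $2^k$ has two leaves in each of the $2^{k-1}$ cells of $B$ of size
$2^{m-k+1}$. Its halves must separate each of these pairs, and any such division
is allowed. There are $2^{2^{k-1}-1}$ unordered divisions for each of the
$2^{m-k}$ cells of this size. The number of trees is therefore
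\[
 \prod_{k=1}^m2^{\,2^{m-1}-2^{m-k}}=2^{(m-2)2^{m-1}+1}.\qedhere
\]
\end{proof}

\section{Discussion}

Lemma~\ref{lem:score} shows that the largest quartet distance corresponds to the
smallest extended score. For a complete tree, Theorem~\ref{thm:main} explains the
gap of order $n^2\log n$ noted by Gr\"unewald and Huang \cite{GH}: it cannot be
reduced by any choice of the second tree. To leading order, each of the $m$ scales
contributes $20n^2$ to $S$. Parity accounts for $8n^2$, and the empty cells in
\eqref{eq:empty} account for $12n^2$.

The second contribution is a form of Roth's phenomenon \cite{Roth}. The quantity
$V(Y)$ is a weighted sum of squared Haar coefficients of $Y$, and a finite set
cannot make all of these vanish. Roth's argument determines only the order of the
$L^2$ discrepancy. Here the weights match the empty-cell identity, so every
inequality in the proof is attained simultaneously by the binary nets. The second
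tree plays the part of a freely chosen system of intervals, and
Proposition~\ref{prop:total} shows that the dyadic system is the best one.

Lemma~\ref{lem:cells} remains valid with any rooted binary tree in place of $B$.
If the two halves of a cell have different sizes, however, $\delta_P$ is not
balanced. Formula \eqref{eq:path} then acquires the negative term
$-\delta_P(X)^2$, which our argument does not control. Whether $M_{2^m}=D_m$
therefore remains open. By Theorem~\ref{thm:main}, a pair at greater distance
would have to consist of two trees neither of which is complete.

\end{document}
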